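\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\title{Network Creation Games: Reaching an Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider improvement dynamics in the network creation game of Fabrikant et al., where each of $n$ players pays $\alpha$ per link plus the sum of its distances to the others. Improving moves are known to cycle in this game. The weaker guarantee of \emph{weak acyclicity}, that from every network \emph{some} sequence of improving moves leads to a Nash equilibrium, has been refuted only for variants of the model, such as those that forbid some links.

We show that the original game is not weakly acyclic in general, and we determine up to a constant factor the price above which it always is. In the upper range $\alpha\ge 12n$, an equilibrium can be reached from every network in $O(n^3)$ improving moves. In the lower range $2\le\alpha\le n/10^6$, there is always a cycle of ten networks in each of which exactly one improving move exists, and this move leads to the next network of the cycle.
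\end{abstract}

\section{Introduction}

In the network creation game of Fabrikant et al.~\cite{Fab}, selfish players buy links at price $\alpha$ in order to be close to one another. Its Nash equilibria are meant to describe networks that arise without a central designer. This reading presupposes that the players can get to an equilibrium. A minimal requirement of this kind is \emph{weak acyclicity}~\cite{Young}: from every state, at least one sequence of improving moves ends in an equilibrium. When it holds, random improving moves converge with probability one. When it fails, no rule for scheduling the players or selecting their improving moves guarantees convergence.

\medskip\noindent\textbf{Related work.}
Brandes, Hoefer and Nick~\cite{BHN} found a cycle of improving moves. Kawald and Lenzner~\cite{KL} classified network creation games by their dynamics and found cycles of best responses. They also showed that weak acyclicity fails if links must be chosen from a suitable non-complete host graph, which leaves the original game undecided. Weak acyclicity fails as well in a variant with random link failures~\cite{CLMM}.

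For $\alpha>1$ and general $n$, the positive results that we know assume that the initial network is a tree. Swap dynamics converge on trees~\cite{L11,KL}. Janus and de Keijzer~\cite{JK}, who also allow moves by coalitions, treat $\alpha\le1$ and, for $\alpha<n/2$, initial trees. They leave higher prices and other initial networks open for their coalitional notion. Here we study the standard notion, with one player moving at a time.

Much more is known about the equilibria themselves. They are trees for $\alpha>273n$~\cite{MS}, and the constant was lowered to $65$~\cite{MMM}, $17$~\cite{AM}, $4$~\cite{BL}, $3$~\cite{DV1} and $2$~\cite{DV2}. These theorems say that a network with a cycle admits an improving move. They do not say that such moves ever get rid of the cycles.

\medskip\noindent\textbf{Our results.}
We prove that the original game is not weakly acyclic in general, and that the price above which it always is has order $n$. Table~1 gives the resulting picture.

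\begin{center}\small
\begin{tabular}{c|c|c|c|c}
$\alpha\le1$ & $1<\alpha<2$ & $2\le\alpha\le n/10^6$ & $n/10^6<\alpha<12n$ & $\alpha\ge12n$\\ \hline
yes (cf.~\cite{JK}) & open & no (Thm.~\ref{thm:lower}) & open & yes (Thm.~\ref{thm:upper})
\end{tabular}

\smallskip
\textbf{Table 1.} Is the game weakly acyclic? (Here $n$ is large.)
\end{center}

In Section~\ref{sec:upper} we show that for $\alpha\ge12n$ an equilibrium is always $O(n^3)$ improving moves away. The key idea comes from \`Alvarez and Messegu\'e~\cite{AM}. They exclude long paths of degree-two nodes in a 2-edge-connected component by playing local swaps against a swap towards the most central node, and they confront this with a degree count. We turn their static argument into a dynamic one. It can be arranged so that \emph{every} deviation it uses lowers the number of edges that lie on cycles, and this number then measures progress.

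In Section~\ref{sec:lower} we construct, for all $n$ and $\alpha$ with $2\le\alpha\le n/10^6$, a cycle of improving moves that cannot be left. All links are available. The role of the host graph of~\cite{KL} is taken over by a large population of players who never want to move.

\section{Preliminaries}

\textbf{The model.}
Let $V$ be a set of $n$ players and let $\alpha>0$. In a \emph{profile} $s$, each player $u$ chooses a set $s_u\subseteq V\setminus\{u\}$. For $v\in s_u$ we say that $u$ \emph{owns} or \emph{buys} the link $(u,v)$. The links form an undirected graph $G$ with distance function $d$. The cost of $u$ is
\[
c_u(s)=\alpha|s_u|+D(u),\qquad\text{where } D(u)=\sum_{w\in V}d(u,w).
\]
It is infinite if $G$ is disconnected. An \emph{improving move} replaces one set $s_u$ by any other set that makes $c_u$ strictly smaller. A \emph{Nash equilibrium} is a profile with no improving move. The game with parameters $(n,\alpha)$ is \emph{weakly acyclic} if from every profile some finite sequence of improving moves leads to a Nash equilibrium. A \emph{swap} replaces one link of a player by another. A profile is \emph{simple} if $G$ is connected and no edge is bought by both of its ends. We write $t^+=\max(t,0)$.

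\medskip\noindent\textbf{Graphs.}
We use the terminology of~\cite{AM}. Let $H$ be a 2-edge-connected component of $G$ that contains a cycle. For $v\in V(H)$, let $T(v)$ be the node set of the component of $G-E(H)$ containing $v$. These sets partition $V$. A \emph{2-node} is a node of degree two in $H$ that owns exactly one of its two edges in $H$. If $v$ is a 2-node with links $(u,v)$ and $(v,w)$ in $H$, the \emph{2-swap} on $v$ replaces $(u,v)$ by $(u,w)$.

Given a spanning tree of $G$ rooted at $r$, we write $h(v)$ for the depth of $v$ and $S(v)$ for the set of descendants of $v$, including $v$. A link $(u,v)$ is \emph{descending} if $u$ is the parent of $v$.

\section{The upper range}\label{sec:upper}

Throughout this section $\alpha\ge12n$. Call a move between simple profiles \emph{reducing} if it is improving and lowers the number of edges that lie on cycles.

In Subsection~\ref{sub:cheap} we derive restrictions on a network that has a cycle but no reducing move. In Subsection~\ref{sub:paths} a degree count produces two consecutive 2-nodes in such a network, and these yield a reducing move after all. So a tree can always be reached. In Subsection~\ref{sub:trees} we lead a tree to an equilibrium.

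\subsection{Reducing moves and cheap links}\label{sub:cheap}

Fix a simple profile whose graph $G$ has a cycle, and a 2-edge-connected component $H$ containing a cycle.

\begin{lemma}\label{lem:reducing}
Consider an improving move in which $u\in V(H)$ deletes links of $H$ and buys at most one link, to a non-neighbour in $H$. The move is reducing if
(i) it deletes more links than it buys, or
(ii) it swaps a link $(u,v)$ such that $v$ has degree two in $H$.
\end{lemma}

\begin{proof}
The move is improving, so the new graph is connected and the new profile is simple. Every bridge of $G$ has all of $H$ on one side, so it remains a bridge. In case (i) the number of edges drops. In case (ii) this number is unchanged, but the other edge of $H$ at $v$ is now the only edge leaving $T(v)$, so it is a new bridge. \qed
\end{proof}

Until the end of Subsection~\ref{sub:paths} we assume, for a contradiction, that \emph{there is no reducing move}. Let $r$ minimize $D$ over $V(H)$, and let $B$ be a shortest-path tree of $G$ rooted at $r$. Thus $\sum_w h(w)=D(r)$. A path between two nodes of $H$ cannot leave $H$, so $B$ induces a spanning tree of $H$. The links of $H$ outside $B$ are called \emph{extra}.

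\begin{lemma}\label{lem:depth}
Every cycle of $H$ has length greater than $14$, and every owner of an extra link has depth at least $13$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reducing}, deleting a link of $H$ is not improving. Deleting a link of a cycle of length $\ell$ raises each distance by at most $\ell-2$. Hence $\alpha\le(\ell-2)(n-1)$, and $\ell>14$.

If $x$ deletes an extra link, it can still use $B$. Its distance sum is then at most $(n-1)h(x)+D(r)\le(n-1)h(x)+D(x)$. Hence $\alpha\le(n-1)h(x)$, and $h(x)>12$. \qed
\end{proof}

A link $(u,v)$ of $H$ is \emph{cheap} if one of the following holds:
\begin{itemize}
\item it is not descending;
\item it is the first link of a path $u=x_j,\ v=x_{j-1},\ \dots,\ x_0$ of descending links of $H$, where $1\le j\le3$ and $x_0$ owns an extra link.
\end{itemize}
One link to $r$ is a good substitute for any number of cheap links. This kind of rerouting underlies the degree bounds of~\cite{MS,MMM}, and descending paths that end in a non-tree link are exploited in~\cite{DV2}.

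\begin{lemma}\label{lem:reroute}
Let $u\in V(H)$ with $h(u)\ge2$ replace a set $R$ of its cheap links by the link $(u,r)$. Its new distance to a node $w$ is at most $h(w)+7$ if $w\in S(v)$ for some descending link $(u,v)\in R$, and at most $h(w)+1$ otherwise.
\end{lemma}

\begin{proof}
If $w\notin S(u)$, the tree path from $r$ to $w$ avoids $u$ and survives, which gives the bound $h(w)+1$. If $w\in S(u)$ is not below a deleted link, the tree path from $u$ to $w$ survives and has length at most $h(w)$.

Now let $w\in S(v)$ with $(u,v)\in R$ descending. Take $x_j,\dots,x_0$ as in the definition, and let $(x_0,y)$ be an extra link. Then $h(y)\le h(x_0)+1=h(v)+j$. If $y$ were in $S(u)$, this link would close a cycle of length at most $2j+2\le8$, contrary to Lemma~\ref{lem:depth}. So $y\notin S(u)$. Hence $u$ can go to $r$, down to $y$, across to $x_0$, up to $v$ and down to $w$. This walk has length
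\[
1+h(y)+1+(j-1)+h(w)-h(v)\le h(w)+1+2j\le h(w)+7.
\]
\qed
\end{proof}

\begin{corollary}\label{cor:one}
A node of $H$ of depth at least $2$ owns at most one cheap link.
\end{corollary}

\begin{proof}
Replacing two cheap links of $u$ by $(u,r)$ saves $\alpha\ge 12n$ and leaves a distance sum of at most $D(r)+7n\le D(u)+7n$. This would be a reducing move. \qed
\end{proof}

\subsection{2-paths}\label{sub:paths}

We first count degrees to find two consecutive 2-nodes just above an extra link.

\begin{lemma}\label{lem:path}
There is a path of links $(u_0,u_1),(u_1,u_2),(u_2,u_3)$ in $H$ such that $u_1$ and $u_2$ are 2-nodes, the first two links are descending, $(u_1,u_2)$ is cheap, and $h(u_1)\ge10$.
\end{lemma}

\begin{proof}
Let $e=(x_0,y)$ be an extra link, and let $x_{j+1}$ be the parent of $x_j$ for $0\le j\le 3$. By Lemma~\ref{lem:depth}, the nodes $x_0,\dots,x_3$ have depth at least $10$. Suppose that one of them, $x_j$, owns a cheap link other than the edge to its parent, as $x_0$ does. Then $x_j$ does not own the edge to its parent, since that would be a second cheap link. So $(x_{j+1},x_j)$ is a descending link, and it is cheap if $j\le2$. By induction, $x_4,x_3,x_2,x_1,x_0,y$ is a directed path whose first four links are descending and whose last four links are cheap.

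Put $X_e=\{x_0,x_1,x_2,x_3\}$. By Corollary~\ref{cor:one}, any node of $X_e$ determines $e$: follow the unique cheap link of each node until an extra link is met. So the sets $X_e$ are pairwise disjoint.

Let $k=|E(H)|-|V(H)|+1\ge1$ be the number of extra links. All degrees in $H$ are at least two, and
\[
\sum_{v\in V(H)}(\deg_H(v)-2)=2k-2.
\]
Hence one of the $k$ sets $X_e$ contains at most one node of degree greater than two in $H$. In that set, either $x_1,x_0$ or $x_3,x_2$ are both 2-nodes. Take them as $u_1,u_2$. \qed
\end{proof}

As in~\cite{AM}, the 2-swaps force $D$ to grow along this path, while the possibility of linking to $r$ limits its growth.

\begin{proposition}\label{prop:reduce}
If $\alpha\ge12n$, every simple profile whose graph has a cycle admits a reducing move.
\end{proposition}

\begin{proof}
Suppose not, and take the path of Lemma~\ref{lem:path}. Let $U=|T(u_1)|$ and
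\[
P=\{w: d(u_0,w)=d(u_2,w)+2\},\qquad Q=\{w: d(u_1,w)=d(u_3,w)+2\}.
\]
The 2-swap on $u_1$ takes $u_0$ one step away from the nodes of $T(u_1)$ and one step closer to those of $P$. It increases no other distance from $u_0$, because a path that starts with $(u_0,u_1)$ and ends outside $T(u_1)$ continues through $u_2$. Since $H$ has no triangle, Lemma~\ref{lem:reducing} shows that this swap is not improving. Thus $|P|\le U$. In the same way, the 2-swap on $u_2$ gives $|Q|\le|T(u_2)|$. As the first two links are descending, $T(u_2)\subseteq S(u_2)\subseteq P$. Therefore
\[
|Q|\le|S(u_2)|\le|P|\le U.
\]

Consider $d(u_1,w)-d(u_0,w)\in\{-1,0,1\}$. It equals $-1$ exactly on $T(u_1)\cup P$. If it equals $0$, then $w\notin T(u_1)\cup T(u_2)$ and a shortest path from $u_1$ to $w$ avoids $u_0$. This path runs through $u_2$ and $u_3$, so $w\in Q$. Consequently
\begin{equation}\label{eq:grow}
D(u_1)\ge D(u_0)+n-2(U+|P|)-|Q|\ge D(r)+n-5U.
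\end{equation}

Now let $u_1$ swap $(u_1,u_2)$ for $(u_1,r)$. Compare its new distance to $w$ with $h(w)+1$. By Lemma~\ref{lem:reroute}, the new distance is larger by at most $6$ on $S(u_2)$ and is not larger elsewhere. On $T(u_1)$ it equals $h(w)-h(u_1)$, so it is smaller by at least $11$. For $w=u_0$ it is also strictly smaller. So the new distance sum is strictly less than
\[
D(r)+n+6|S(u_2)|-11U\le D(r)+n-5U.
\]
By \eqref{eq:grow} the swap is improving. Since $u_2$ is a 2-node, it is reducing by Lemma~\ref{lem:reducing}, a contradiction. \qed
\end{proof}

\subsection{From a tree to an equilibrium}\label{sub:trees}

Let the profile be simple and let $G$ be a tree. Following Lenzner~\cite{L11}, we measure progress by the Wiener index $W(G)=\frac12\sum_uD(u)$.

An improving swap of a link $(u,v)$ gives another tree. It changes $W$ by the change of $D(u)$ times the size of the component of $u$ in $G-uv$. So it lowers $W$. The difficulty is that a player may want to buy an additional link, which creates a cycle again.

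Assume that no swap is improving. Root $G$ at a centroid $r$, so that $|S(v)|\le n/2$ for all $v\ne r$. The halving of subtrees in the next lemma is familiar from~\cite{Ehsani,MS12}.

\begin{lemma}\label{lem:halve}
Every link not incident with $r$ is descending, and $|S(v)|\le2^{1-h(v)}n$ whenever $h(v)\ge2$. Moreover, for all nodes $v,z$,
\begin{align}
\sum_w\bigl(d(v,w)-d(z,w)\bigr)^+&\le n\,(h(v)-h(z))^++3n,\label{eq:plus}\\
D(v)-D(z)&\ge n\,(h(v)-h(z))-3n.\label{eq:diff}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $v$ owns the edge to its parent $u\neq r$. By swapping it to the parent of $u$, it gains $n-|S(u)|\ge n/2$ and loses $|S(u)|-|S(v)|<n/2$. This proves the first claim.

Let $h(w)\ge3$, and let $v$ and $u$ be the parent and grandparent of $w$. Then $u$ owns $(u,v)$. Swapping this link for $(u,w)$ gains $|S(w)|$ and loses $|S(v)|-|S(w)|$. Hence $|S(w)|\le|S(v)|/2$, and the second claim follows by induction.

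Let $\lambda(v,w)$ be the depth of the lowest common ancestor of $v$ and $w$. Then $\sum_w\lambda(v,w)$ is the sum of $|S(x)|$ over the nodes $x\ne r$ of the path from $r$ to $v$. This is at most $n/2+(n/2+n/4+\cdots)=3n/2$. Both inequalities now follow from the identity
\[
d(v,w)-d(z,w)=h(v)-h(z)-2\lambda(v,w)+2\lambda(z,w).
\]
\qed
\end{proof}

Buying one more link $(u,z)$ lowers $D(u)$ by
\[
g(u,z)=\sum_w\bigl(d(u,w)-1-d(z,w)\bigr)^+.
\]
For a neighbour $v$ of $u$ we have $d(u,w)-1\le d(v,w)$, so \eqref{eq:plus} gives
\begin{equation}\label{eq:gain}
g(u,z)\le n\,(h(v)-h(z))^++3n\qquad\text{for every neighbour $v$ of $u$.}
\end{equation}
The next lemma is a special case of a theorem of Lenzner~\cite{L12}. In our range it has a short proof.

\begin{lemma}\label{lem:greedy}
If $g(u,z)\le\alpha$ for all $u\ne z$, then the profile is a Nash equilibrium.
\end{lemma}

\begin{proof}
The cost of any strategy of $u$ is a sum of independent terms, one for each component $K$ of $G-u$. Let $v$ be the neighbour of $u$ in $K$, and let $A$ be the set of nodes of $K$ to which $u$ buys links after a deviation. The sum of the distances from $u$ to $K$ drops by at most $\sum_{z\in A}g(u,z)$.

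If $v$ owns the edge $uv$, this is at most the additional payment $\alpha|A|$. Suppose that $u$ owns it. Then $A\neq\emptyset$ by connectivity, and $|A|=1$ brings no gain because no swap is improving. Let $|A|\ge2$. By Lemma~\ref{lem:halve}, $v$ is a child of $u$ or $v=r$, so $h(z)\ge h(v)$ for all $z\in K$. By \eqref{eq:gain} the distances drop by at most $3n|A|$, which is less than the additional payment $\alpha(|A|-1)$. \qed
\end{proof}

\begin{lemma}\label{lem:two}
If $g(u,z)>\alpha$ for some $u\neq z$, then two improving moves lead to a simple profile whose graph is a tree of smaller Wiener index.
\end{lemma}

\begin{proof}
Choose such a pair with $h(u)$ minimum. By \eqref{eq:gain}, every neighbour of $u$ has depth at least $h(z)+10$. So $u\ne r$, and its parent $v$ has depth $m\ge h(z)+10$. In particular $z\notin S(u)$, and $v$ owns $(v,u)$. By the choice of $u$ we have $g(v,z)\le\alpha$. Put $k=d(v,z)\le2m$.

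First let $u$ buy $(u,z)$, which is improving. Then let $v$ delete $(v,u)$. With $d$ still denoting distances in $G$, the deletion raises the distance sum of $v$ by
\[
k\,|S(u)|+\sum_{w\notin S(u)}(t_w-1)^+,\qquad\text{where } t_w=d(v,w)-1-d(z,w).
\]
Since $t_w\le k$, we have $(t_w-1)^+\le(1-1/k)\,t_w^+$. So the sum over $w$ is at most $(1-1/k)\,g(v,z)\le\alpha-\alpha/k$. By Lemma~\ref{lem:halve} and $m\ge10$,
\[
k^2|S(u)|\le4m^22^{-m}n<n<\alpha .
\]
Hence the total increase is less than $\alpha$, and the deletion is improving.

The result is the tree in which $S(u)$ hangs from $z$ instead of $v$. As $d(z,w)\ge d(v,w)$ for $w\in S(u)$, the Wiener index changes by
\[
|S(u)|\sum_{w\notin S(u)}\bigl(d(z,w)-d(v,w)\bigr)\le|S(u)|\,\bigl(D(z)-D(v)\bigr),
\]
which is negative by \eqref{eq:diff}. \qed
\end{proof}

\begin{theorem}\label{thm:upper}
For $\alpha\ge12n$ the game is weakly acyclic. From every profile, a Nash equilibrium can be reached in $O(n^3)$ improving moves.
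\end{theorem}

\begin{proof}
If the graph is disconnected, let one player buy links to all others. For each edge that is bought twice, let one owner delete it. The profile is now simple. By Proposition~\ref{prop:reduce}, at most $\binom n2$ further moves lead to a tree.

While the tree is not an equilibrium, either some swap is improving or, by Lemma~\ref{lem:greedy}, Lemma~\ref{lem:two} applies. In both cases at most two moves give a tree of smaller Wiener index. This index is a nonnegative integer less than $n^3$. \qed
\end{proof}

Apart from the first, each of these moves changes at most three links. So the sequence can be found in polynomial time.

\section{The lower range}\label{sec:lower}

In this section $2\le\alpha\le n/10^6$. Our networks consist of $40$ \emph{hubs}, arranged in five blocks of eight, and $n-40$ \emph{clients}. The clients are so numerous that every player has to stay within distance two of them, using as few links as possible. This leaves one hub in each block with a choice between two links, and that hub prefers to choose differently from the corresponding hub of the next block. Since five is odd, they cannot all be satisfied.

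Subsection~\ref{sub:sets} describes the set system behind the clients, and Subsection~\ref{sub:cycle} analyses the networks. The connection between best responses and covering problems goes back to~\cite{Fab}, and equilibria of diameter two are built from finite geometries in~\cite{Albers}. Our set system is a modified product of intersecting families, a device that goes back to Erd\H os and Lov\'asz~\cite{EL}.

\subsection{Transversals and patterns}\label{sub:sets}

Let $M=\{a,p,q,1,2,3,4,5\}$. We write subsets of $M$ as strings. A 4-subset is \emph{odd} if it contains an odd number of the symbols $p,q,1$, and \emph{even} otherwise. Complementation exchanges the $35$ odd sets with the $35$ even ones. Obtain $\cN$ from the family of odd sets by
\begin{align*}
\text{removing}&\quad p345,\ q345,\ aq45,\ aq25,\ aq24,\\
\text{and adding}&\quad p123,\ p134,\ p135 .
\end{align*}
The added sets are the complements of the last three removed sets. Let $\cF$ consist of the complements of the $33$ members of $\cN$. A subset of $M$ is a \emph{transversal} if it meets every member of $\cF$, that is, if it lies in no member of $\cN$.

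\begin{lemma}\label{lem:sets}
\begin{itemize}
\item[(i)] Any two members of $\cF$ intersect.
\item[(ii)] The transversals are the 4-sets outside $\cN$ and the sets of size at least $5$.
\item[(iii)] The only pairs of disjoint transversals are $\{ap12,q345\}$ and $\{aq12,p345\}$.
\item[(iv)] The only symbols that complete $a12$ to a transversal are $p$ and $q$. The only symbol that completes $p13$ to a transversal is $a$.
\end{itemize}
\end{lemma}

\begin{proof}
The family $\cN$ contains no set from the two pairs in (iii), and exactly one set from every other complementary pair of 4-sets. This gives (i), and it gives (iii) once (ii) is known.

For (ii) we show that every triple lies in a member of $\cN$. If the triple contains none, two or all of $p,q,1$, it extends to an odd set containing $1$, and no such set was removed. Otherwise it has three odd extensions. At most two of them were removed, because no triple lies in three of the five removed sets.

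For (iv), the sets $a123$, $a124$, $a125$, $pq13$, $p123$, $p134$, $p135$ belong to $\cN$, while $ap12$, $aq12$, $ap13$ do not. \qed
\end{proof}

The hubs are the symbols $v_i$ with $v\in M$ and $i\in\mathbb Z_5$. Those with index $i$ form \emph{block} $i$, which we identify with $M$. The pairs $\{a_i,p_{i+2}\}$ and $\{a_i,q_{i+2}\}$ are called \emph{critical}. A \emph{pattern} is a set of twelve hubs that consists of a member of $\cF$ in each of three different blocks and contains no critical pair. There are at most $10\cdot33^3$ patterns.

For a set $Y$ of hubs, let $\delta_j(Y)\in\{0,\dots,4\}$ be the least number of hubs that must be added to $Y$ so that its part in block $j$ becomes a transversal. Put $\delta(Y)=\sum_j\delta_j(Y)$. Adding one hub to $Y$ lowers $\delta(Y)$ by at most one.

\begin{lemma}\label{lem:cover}
If $Y$ meets every pattern, then $\delta(Y)\le8$. Equality holds only if three of the numbers $\delta_j(Y)$ are $0$ and the other two are $4$.
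\end{lemma}

\begin{proof}
Write $\delta_j=\delta_j(Y)$, and call block $j$ \emph{open} if $\delta_j\ge1$. In an open block some member of $\cF$ avoids $Y$. If $\delta_j\ge2$, this member can be chosen to avoid $a_j$ too. If $\delta_j\ge3$, it can alternatively be chosen to avoid $p_j$ and $q_j$. Any such choices in three open blocks must contain a critical pair, since otherwise they form a pattern that misses $Y$.

Suppose that $j,j+1,j+2$ are open. A critical pair within these blocks consists of $a_j$ and one of $p_{j+2},q_{j+2}$. Hence $\delta_j=1$ and $\delta_{j+2}\le2$. It follows that $\delta(Y)=5$ if five blocks are open, that $\delta(Y)\le6$ if exactly four are open, and that $\delta(Y)\le7$ if exactly three are open and they are consecutive.

If exactly three blocks are open and they are not consecutive, they are $j,j+2,j+4$ for some $j$. A critical pair within them contains $a_j$ or $a_{j+2}$. All critical pairs could be avoided in each of the three cases
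\[
\delta_j\ge2,\ \delta_{j+2}\ge2;\qquad \delta_j\ge2,\ \delta_{j+4}\ge3;\qquad \delta_{j+2}\ge3,\ \delta_{j+4}\ge3 .
\]
So none of these cases occurs. Then one of the three numbers equals $1$ and another is at most $2$, which gives $\delta(Y)\le7$.

Finally, if at most two blocks are open, both assertions are clear. \qed
\end{proof}

\subsection{A cycle that cannot be left}\label{sub:cycle}

For $\sigma\in\{p,q\}^{\mathbb Z_5}$ we define a profile $s^\sigma$ as follows.

\emph{Clients.} Each client is assigned a pattern and buys links to its twelve hubs. Every pattern is assigned to at least $\lceil\alpha\rceil$ clients. This is possible because $40+10\cdot33^3\lceil\alpha\rceil\le10^6\alpha\le n$.

\emph{Links inside a block.} The sets $ap12$ and $q345$ form two cliques. Each of their edges has one fixed owner, which is never $a$.

\emph{Links between blocks.} The hub $v_i$ buys the links in the columns ``buys'' of Table~2. The columns ``receives'' list the hubs that buy a link to $v_i$. They are determined by the other two columns.

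\begin{center}
\begin{tabular}{c|c|l|c|l}
 & \multicolumn{2}{c|}{block $i-1$} & \multicolumn{2}{c}{block $i+1$}\\
\ $v$\ \ & \ buys\ \ & \ receives & \ buys\ \ & \ receives\\ \hline
$a$ & $a$ & \ $p13$ & $\sigma_i$ & \ $a12$\\
$p$ & -- & \ $p345$, and $a$ if $\sigma_{i-1}=p$\ \ & $ap$ & \ $13$\\
$q$ & -- & \ $q345$, and $a$ if $\sigma_{i-1}=q$ & $q$ & \ $124$\\
$1$ & $apq2$ & \ -- & $a$ & \ $234$\\
$2$ & $aq12$ & \ -- & -- & \ $12345$\\
$3$ & $p124$ & \ -- & $apq$ & \ $5$\\
$4$ & $q125$ & \ -- & $pq$ & \ $35$\\
$5$ & $2345$ & \ -- & $pq$ & \ $45$
\end{tabular}

\smallskip
{\small\textbf{Table 2.} The links between $v_i$ and the two neighbouring blocks.}
\end{center}

No edge is bought twice, and only one link of $a_i$ depends on $\sigma_i$. We call $i-1,i,i+1$ the \emph{home blocks} of $v_i$. Table~2 and Lemma~\ref{lem:sets}(ii) show the following.
\begin{itemize}
\item[$(*)$] In each home block, the closed neighbourhood of a hub is a transversal. If the hub buys a link into that block, this transversal has exactly four elements.
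\end{itemize}
Call two nodes \emph{far} if their distance is at least $3$.

\begin{proposition}\label{prop:far}
The far pairs of $s^\sigma$ are exactly the pairs $\{a_i,t_{i+2}\}$ with $t\in\{p,q\}$ and $\sigma_i=\sigma_{i+1}\ne t$. They are at distance $3$, and each node lies in at most one of them.
\end{proposition}

\begin{proof}
Two sets of three blocks have a block in common. So two clients have a common neighbour by Lemma~\ref{lem:sets}(i), and a client is within distance two of every hub by $(*)$.

No hub has $p345$ or $q345$ as its neighbourhood in the next block. By Lemma~\ref{lem:sets}(iii), two hubs of block $i$ therefore have a common neighbour in block $i+1$.

Two hubs in blocks $i$ and $i+1$ are adjacent to a common client. Indeed, the members $a234$, $ap13$, $pq45$ of $\cF$ cover $M$, and any two members of $\cF$ in blocks $i$ and $i+1$ form a pattern together with $2345\in\cF$ in block $i+2$.

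It remains to consider $v_i$ and $t_{i+2}$ with $v,t\in M$. They are not adjacent, and their only common home block is $i+1$. By Lemma~\ref{lem:sets}(iii) and Table~2, their neighbourhoods in that block are disjoint exactly when $v=a$, $t\in\{p,q\}$, $\sigma_i\ne t$ and $\sigma_{i+1}\ne t$. In this case the pair is critical, so no client is adjacent to both, and the pair is far. Its distance is $3$, because the neighbour $2_{i+1}$ of $a_i$ lies in no far pair. \qed
\end{proof}

\begin{proposition}\label{prop:moves}
The improving moves in $s^\sigma$ are exactly the following: for an index $i$ with $\sigma_i=\sigma_{i+1}$, player $a_i$ swaps its link into block $i+1$ so that $\sigma_i$ takes its other value.
\end{proposition}

\begin{proof}
Fix a player $u$. Suppose that it buys $k$ links, receives $b$ links and is far from $f\in\{0,1\}$ nodes. By Proposition~\ref{prop:far}, its cost is
\[
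(\alpha-1)k+f+2(n-1)-b .
\]
In particular, each swap in the statement lowers the cost of its player by one.

Conversely, let $u$ move to a strategy $s'$, after which it is far from $f'$ nodes. Its degree is at most $|s'|+b$, so its cost is at least $(\alpha-1)|s'|+f'+2(n-1)-b$. Assume that the move is improving. Then
\begin{equation}\label{eq:improve}
(\alpha-1)|s'|+f'<(\alpha-1)k+f .
\end{equation}

Let $I$ be the set of hubs that buy a link to $u$, together with $u$ itself if $u$ is a hub. Then
\[
\delta(I)=k+8 .
\]
For a client this reads $20=12+8$. For a hub, $(*)$ and Lemma~\ref{lem:sets}(ii) show that $\delta_j(I)$ is the number of links it buys into block $j$ if $j$ is a home block, and is $4$ for the other two blocks.

Let $s'$ contain $k'$ hubs, let $Y$ be the union of $I$ with these hubs, and let $\mu$ be the number of patterns that miss $Y$. Adding one hub from each missed pattern gives a set that meets all patterns. So Lemma~\ref{lem:cover} yields
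\[
k'+\mu\ge k .
\]
A client other than $u$ whose pattern misses $Y$ either belongs to $s'$ or is far from $u$ after the move. Since $\alpha\ge2$, in both cases it contributes at least $1$ to the left side of \eqref{eq:improve}.

If $u$ is a client, the left side is therefore at least $(\alpha-1)k'+\mu(\lceil\alpha\rceil-1)\ge(\alpha-1)k$. As $f=0$, this contradicts \eqref{eq:improve}. So $u$ is a hub, and the left side is at least $(\alpha-1)k'+\mu\lceil\alpha\rceil\ge(\alpha-1)k+\mu$. Hence $\mu=0$ and $f=1$. Using $k'\ge k$ and $\alpha\ge2$ in \eqref{eq:improve} once more, we get
\[
|s'|=k'=k,\qquad f'=0 .
\]

As $f=1$, the player $u$ is $a_i$, $p_i$ or $q_i$ for some $i$. These hubs have $\delta_j(I)\le3$ in each home block. The set $Y$ meets all patterns and $\delta(Y)\ge\delta(I)-k=8$. By the equality case of Lemma~\ref{lem:cover}, $Y$ is a transversal in each of the three home blocks. This uses up all $k$ links. So $s'$ contains exactly as many hubs of each block as the old strategy, and no client.

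If $u$ is $p_i$ or $q_i$, then $s'$ lies in blocks $i$ and $i+1$. The node far from $u$ was $a_{i-2}$, which has no neighbour in these blocks. So it stays far, contradicting $f'=0$.

Hence $u=a_i$, and $\sigma_i=\sigma_{i+1}$ because $f=1$. The set $s'$ consists of one hub completing $p13$ in block $i-1$ and one hub completing $a12$ in block $i+1$. By Lemma~\ref{lem:sets}(iv), it is $\{a_{i-1},p_{i+1}\}$ or $\{a_{i-1},q_{i+1}\}$. So the move is the swap in the statement. \qed
\end{proof}

\begin{theorem}\label{thm:lower}
For $2\le\alpha\le n/10^6$ the game is not weakly acyclic. More precisely, there is a cycle of ten profiles, each of which admits exactly one improving move, and this move leads to the next profile.
\end{theorem}

\begin{proof}
There are ten vectors $\sigma\in\{p,q\}^{\mathbb Z_5}$ for which $\sigma_i=\sigma_{i+1}$ holds for exactly one index $i$. Each is determined by $i$ and the value $\sigma_i$. By Proposition~\ref{prop:moves}, the only improving move in such a profile $s^\sigma$ changes $\sigma_i$. Afterwards the only equal neighbouring entries are $\sigma_{i-1}$ and $\sigma_i$, and their common value is the opposite of the previous one. So the moves run through all ten profiles, none of which is an equilibrium. \qed
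\end{proof}

All moves of this cycle are swaps of a single owned link, so the cycle survives when players are restricted to simpler moves.

\begin{corollary}
With sum-of-distances costs and all links available, the following games are not weakly acyclic:
\begin{itemize}
\item[(i)] the greedy buy game~\cite{L12}, in which a move buys, deletes or swaps one link, for $2\le\alpha\le n/10^6$;
\item[(ii)] the asymmetric swap game~\cite{MS12}, in which a move swaps one owned link, for $n\ge2\cdot10^6$.
\end{itemize}
\end{corollary}

For the second game, this was shown in~\cite{KL} when either the moves are restricted to best responses or the host graph is not complete.

\section{Conclusions}

The original network creation game has states from which selfish improvements never reach an equilibrium. Such states exist for every price from $2$ up to a constant fraction of $n$, and for no price from $12n$ on. The positive result rests on the fact that a swap which bypasses a 2-node creates a bridge. This is what lets the technique of~\cite{AM} measure progress towards a tree.

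We have not optimized the constants $12$ and $10^{-6}$, and we do not know where between them the behaviour changes. The interval $1<\alpha<2$ also remains open. There, two nodes at distance three always profit from a direct link, so our cycle can be left. Finally, Theorem~\ref{thm:upper} uses improving moves that need not be best responses, and we do not know whether best responses suffice in the upper range.

\end{document}
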